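# Edit-distance similarity search by random padding

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCauley proved that $c$-approximate search within edit distance $r$, among $n$ strings of length at most $d$, is possible with query time $\tilde O(d\,3^r n^{1/c})$ and space $\tilde O(3^r n^{1+1/c}+dn)$. We give a short, self-contained proof based on one lemma. Padding strings with blanks never makes their Hamming distance smaller than their edit distance $k$, and a random padding makes the two equal with probability at least $3^{-k}/2$. Ordinary coordinate sampling then gives the theorem, with no logarithmic factors in the query time or the space.

## 1. The theorem and its history

Write $\mathrm{ED}$ for edit distance and $\mathrm{Ham}$ for Hamming distance. We use the setting of McCauley [5]. The database $S$ consists of $n\ge2$ strings over $\Sigma=\{1,\dots,\sigma\}$. Database strings and queries have length at most $d\ge 1$, and $d,\sigma=O(n)$.

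We work on a word RAM with words of $\Omega(\log n)$ bits. Preprocessing may draw uniform integers and flip biased coins, but it stores only integers. Probabilities are over the preprocessing, for a fixed query.

**Theorem.** For every $r\ge0$ and $c\ge1$ there is a data structure with

$$\text{space } O(3^r n^{1+1/c}+dn)\qquad\text{and}\qquad\text{worst-case query time } O(d\,3^r n^{1/c})$$

that behaves as follows on a query $q$. Any string it returns is an $x\in S$ with $\mathrm{ED}(q,x)\le cr$. If some $y\in S$ has $\mathrm{ED}(q,y)\le r$, it returns a string with probability more than $1/2$. Preprocessing takes time $\tilde O(d\,3^rn^{1+1/c})$. The hidden constants do not depend on $r$ or $c$.

This implies Theorem 1 of [5], which has $\tilde O$ in place of $O$ and success probability $1/10$.

### Previous work

Indyk and Motwani [4] obtained the exponent $1/c$ for Hamming distance by sampling coordinates. Chakraborty, Goldenberg and Koucký (CGK) [3] embedded edit distance into Hamming distance. They scan a string using shared coins indexed by the time and the current letter. With constant probability, their map sends distance $k$ to a distance between $k/2$ and $O(k^2)$. Zhang and Zhang [8] combined repeated CGK embeddings with coordinate sampling in a practical algorithm.

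The only previous proof of the $3^rn^{1/c}$ bound that I know is McCauley's. He considers embedding first and sampling afterwards, and estimates that the embedding has stretch $2$ with probability $4^{-r}$. He sets this route aside, in part because any constant stretch enters the exponent of $n$ [5, §3.2].

Instead he merges the two stages into one hash with two tuned probabilities. Its analysis takes ten lemmas. They translate between three kinds of sequences (transcripts, grid walks and transformations), sum over a trie of edit scripts to handle far pairs, and control the rounding of stored random reals.

### What is new

The new point is the lemma in §2: if the scan writes a blank while it waits, it never contracts distances, and it has stretch *exactly* $1$ with probability at least $3^{-k}/2$. The two stages can therefore be analysed separately, which removes most of the work.

- Far pairs stay far for every outcome of the coins, so there is no sum over edit scripts.
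- Near pairs need only one induction on the textbook recurrence, with fair coins.
- The query never computes an edit distance, and there are no stored reals to round.

The scan itself is not new. It is the CGK scan with blanks in place of repeated letters. It is also McCauley's procedure without its end marker and with $p_a=1/2$, $p_r=0$, a setting that he mentions but that lies outside the family he analyses. The view of the scan as guessing edits is his as well.

The whole proof is in §2 and §3. Apart from the trivial bound $\mathrm{ED}(x,y)\le\max(|x|,|y|)$, the only fact it uses about edit distance is the standard recurrence [7]. For letters $a,b$ and strings $x',y'$,

$$
\mathrm{ED}(ax',by')=
\begin{cases}
\mathrm{ED}(x',y') & \text{if } a=b,\\
1+\min\{\mathrm{ED}(x',by'),\ \mathrm{ED}(ax',y'),\ \mathrm{ED}(x',y')\} & \text{if } a\ne b.
\end{cases}
\tag{1}
$$

## 2. Random padding

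Let $m=9d$, and call the symbol $0$ a *blank*.

**Lemma.** There is a random map $f$ from strings of length at most $d$ to $\{0,\dots,\sigma\}^m$, stored in $O(d)$ words and evaluated in $O(d)$ time, such that whenever $\mathrm{ED}(x,y)=k$:

**(a)** $\mathrm{Ham}(f(x),f(y))\ge k$ always;

**(b)** $\mathrm{Ham}(f(x),f(y))=k$ with probability at least $3^{-k}/2$.

**Construction.** Let $g_1,g_2,\ldots:\Sigma\to\{0,1\}$ be independent random functions, each with uniform and pairwise independent values. Concretely, let $g_t(a)$ be the inner product mod $2$ of the binary expansion of $a$ with a random word $s_t$. This works because two distinct nonzero vectors over $\mathbb F_2$ are linearly independent. One shared parity table of size $O(\sigma)$ gives constant evaluation time.

Given $x$, write an infinite sequence $F(x)$ by the following rule.

> At step $t=1,2,\dots$, let $a$ be the next letter of $x$. If $g_t(a)=1$, write $a$ and move past it. If $g_t(a)=0$, or if no letters remain, write a blank.

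Say that $x$ *fits* if all its letters are written in the first $m$ steps. If $x$ fits, let $f(x)$ be the first $m$ symbols of $F(x)$. Otherwise let $f(x)$ be $x$ followed by $m-|x|$ blanks. Only $s_1,\dots,s_m$ are needed, which gives the space and time bounds.

**Proof of (a).** Erasing the blanks from $f(x)$ and $f(y)$ gives $x$ and $y$. Turn $f(x)$ into $f(y)$ one differing coordinate at a time. With blanks erased, each change is one insertion, deletion or replacement. ∎

**Proof of (b).** We first show, by induction on $|x|+|y|$, that

$$\Pr[\mathrm{Ham}(F(x),F(y))=k]\ \ge\ 3^{-k}.\tag{2}$$

If one string is empty, its sequence is all blanks, and the other sequence almost surely has exactly $k$ non-blanks. So let $x=ax'$ and $y=by'$. Almost surely there is a first step $t$ with $(g_t(a),g_t(b))\ne(0,0)$. Before it, both sequences are blank. After it, the process starts afresh on the remaining suffixes, using $g_{t+1},g_{t+2},\dots$.

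- If $a=b$, both sequences get $a$ at step $t$. The remaining pair $(x',y')$ has distance $k$ by (1), and induction applies.
- If $a\neq b$, step $t$ writes $(a,0)$, $(0,b)$ or $(a,b)$, each with probability $1/3$. This creates one mismatch and leaves $(x',y)$, $(x,y')$ or $(x',y')$, respectively. By (1), one of these pairs has distance $k-1$. Induction gives probability at least $\frac13\cdot3^{-(k-1)}$.

This proves (2). It remains to pass from $F$ to $f$. While letters of $x$ remain, each step writes one with probability $1/2$, independently of the past. So, with $B\sim\mathrm{Binomial}(9d,1/2)$, Markov's inequality and $(3/4)^9<1/12$ give

$$\Pr[x\text{ does not fit}]\le\Pr[B\le d-1]\le 2^{d-1}\,\mathbb E[2^{-B}]=2^{d-1}(3/4)^{9d}\le \tfrac14\,3^{-d}.$$

The same holds for $y$. If both fit, then $\mathrm{Ham}(f(x),f(y))=\mathrm{Ham}(F(x),F(y))$. Since $k\le d$, the probability in (b) is at least $3^{-k}-\frac12 3^{-d}\ge\frac12 3^{-k}$. ∎

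## 3. Proof of the theorem

What remains is coordinate sampling [4], with a random linear hash in the style of [2] to name the buckets.

Let $u=n^{-1/(cr)}$. If $r=0$, take $u=0$, with $0^0=1$. In both cases, for every $D\ge 0$,

$$u^D\ge n^{-1/c}\ \text{ if } D\le r,\qquad u^D\le 1/n\ \text{ if } D>cr.\tag{3}$$

Fix a prime $P=O(n)$ larger than $n$ and $\sigma$.

**Preprocessing.** Store $S$ once, and build $L=\lceil 2\cdot3^rn^{1/c}\rceil$ independent tables. For each table:

1. Draw $f$ from the lemma.
2. Independently for each $t\le m$, *ignore* coordinate $t$ with probability $u$. Set $w_t=0$ if $t$ is ignored, and otherwise draw $w_t$ uniformly from $\mathbb Z_P$.
3. Store $f$ and $w$. For each $x\in S$, put a pointer to $x$ in bucket
$$h(x)=\sum_{t=1}^m w_t\,f(x)_t \bmod P.$$

**Query.** In each table, go through bucket $h(q)$. For each $x$ there, recompute $f(x)$. If $\mathrm{Ham}(f(q),f(x))\le cr$, return $x$ and stop. Otherwise *reject* $x$. Give up after $20L$ rejections in total, or when the tables are exhausted.

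**Cost.** A table takes $O(n+d)=O(n)$ words and $\tilde O(dn)$ time to build. A query spends $O(d)$ time on each of at most $L$ tables and at most $20L$ candidates. These are the claimed bounds.

**Correctness.** By (a), any returned string is within edit distance $cr$ of $q$.

Now fix a table and $x\in S$, condition on $f$, and let $D=\mathrm{Ham}(f(q),f(x))$. With probability $u^D$, all $D$ differing coordinates are ignored, and then $h(q)=h(x)$. Otherwise $h(q)-h(x)$ has a term that is a nonzero multiple of an independent uniform weight, so it is uniform in $\mathbb Z_P$. Hence

$$u^D\ \le\ \Pr[h(q)=h(x)\mid f]\ \le\ u^D+1/n.\tag{4}$$

A string is rejected only if $D>cr$ and it lies in bucket $h(q)$. By (3) and (4), this has probability at most $2/n$ per string and table. The expected number of rejections is therefore at most $2L$, and we reach $20L$ with probability at most $1/10$.

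Suppose $y\in S$ has $\mathrm{ED}(q,y)\le r$. Call a table *good* if $\mathrm{Ham}(f(q),f(y))\le r$ and $h(q)=h(y)$. By (b), (3) and (4), each table is good with probability at least $\frac12 3^{-r}\cdot n^{-1/c}\ge 1/L$. So the probability that no table is good is at most $(1-1/L)^L\le1/e$.

If some table is good and the rejection limit is not reached, the query returns a string. This has probability at least $1-1/e-1/10>1/2$. ∎

## 4. Consequences

This section is not needed for the theorem. It recovers the other results of [5] and notes one benefit of separating the two stages.

### A locality-sensitive hash

Let $0<p\le1/3$. Ignore each coordinate independently with probability $3p$, and let $H(x)$ be $f(x)$ restricted to the remaining coordinates. Given $f$, the strings $x$ and $y$ collide with probability $(3p)^{\mathrm{Ham}(f(x),f(y))}$. So the lemma gives

$$\tfrac12\,p^{\mathrm{ED}(x,y)}\ \le\ \Pr[H(x)=H(y)]\ \le\ (3p)^{\mathrm{ED}(x,y)}.$$

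These are McCauley's collision bounds, with a factor $1/2$ in place of his additive loss of $2/n^2$.

### Unknown radius

**Corollary 1** (Theorem 2 of [5]). For every $c\ge1$ there is a data structure of size $\tilde O(n^2)$ with the following guarantee. Given $q$, let $r=\min_{y\in S}\mathrm{ED}(q,y)$. The query takes expected time $\tilde O(d\,3^rn^{1/c})$. With probability at least $1-1/n$, it returns within that time bound a string of $S$ at distance at most $cr$ from $q$.

*Proof.* We follow the reduction in [5]. Let $J$ be the least integer with $3^Jn^{1/c}>n$, so $1\le J=O(\log n)$. For each radius $j=0,\dots,J-1$, build $\lceil\log_2n\rceil$ independent copies of the structure above. Together they take space $\tilde O(n^2)$.

Query them in order of increasing $j$ and return the first answer. If there is none, find the exact nearest neighbor by a scan. Ukkonen's algorithm [6] takes time $O(dK)$ to compute an edit distance or report that it exceeds $K$. Trying $K=1,2,4,\dots$ on all of $S$, the scan costs $O(dn(r+1))$.

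Suppose $r<J$. With probability at least $1-1/n$, we stop at some $j\le r$. The answer is then valid, and the time is $O(d\,3^rn^{1/c}\log n)$. Otherwise the time is $O(dn\log n)$, which adds $O(d\log n)$ to the expectation.

Suppose $r\ge J$. Then every possible answer is valid, and the time is $O(dn\log n+dnr)$. This is within the bound, because $n<3^rn^{1/c}$ and $nr\le nJ\,3^{r-J}\le J\,3^rn^{1/c}$. ∎

### A smaller exponent

The lemma allows any Hamming data structure in place of coordinate sampling. For fixed $c>1$, put $\rho=1/(2c-1)$. Andoni and Razenshteyn [1] solve the $c$-approximate near neighbor problem for $n$ points of $\{0,1\}^M$ with constant success probability, query time $O(Mn^{\rho+o(1)})$ and space $O(n^{1+\rho+o(1)}+Mn)$.

**Corollary 2.** For fixed $c>1$, a fixed alphabet and any $r\ge1$, the search problem of the theorem can be solved with query time $O(d\,3^rn^{\rho+o(1)})$ and space $O(3^r(n^{1+\rho+o(1)}+dn))$.

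*Proof.* Draw $\Theta(3^r)$ independent maps $f$. For each, build the structure of [1] on $f(S)$ with radius $2r$, after encoding each symbol as a unit vector in $\{0,1\}^{\sigma+1}$. This encoding doubles every Hamming distance and gives $M=O(d)$.

Query each structure with the encoding of $f(q)$, and accept an answer $x$ if $\mathrm{Ham}(f(q),f(x))\le cr$. By (a), an accepted answer is valid. By (b), if $q$ has a neighbor within edit distance $r$, each structure gives an accepted answer with probability $\Omega(3^{-r})$. A large enough constant in $\Theta(3^r)$ makes the success probability exceed $1/2$. ∎
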